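\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\st}{St}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Restate}[3]{\medskip\par\noindent{\bf #1 \ref{#2}.} {\it #3}\par\medskip}
\newcommand{\stage}[1]{\smallskip\par\noindent\underline{#1}}

\title[Morse subgroups of random right-angled Coxeter groups]{Cubulated hyperbolic groups as Morse subgroups of random right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

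\begin{abstract}
We prove that every cubulated hyperbolic group $G$ has a finite index subgroup which asymptotically almost surely embeds as a Morse subgroup of the Erd\H{o}s--R\'enyi random right-angled Coxeter group, at all densities $n^{-1/C}\le p\le 1-\frac{\log n+C\log\log n}{2n}$, where $C$ depends on $G$. Every hyperbolic Morse subgroup is cubulated, and both ends of the range are sharp up to the value of $C$. This determines the densities at which all cubulated hyperbolic groups virtually occur. At these densities the Morse boundary contains spheres of any prescribed dimension.
\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\Gamma=(V,E)$ determines the right-angled Coxeter group
$$W_\Gamma=\langle V\mid v^2=1 \text{ for } v\in V,\ vw=wv \text{ for } \{v,w\}\in E\rangle .$$
Taking $\Gamma$ to be the Erd\H{o}s--R\'enyi graph $\G(n,p)$ gives a random group. This paper asks which hyperbolic groups occur among its Morse subgroups. The boundary of such a subgroup embeds in the Morse boundary of $W_\Gamma$, which is a quasi-isometry invariant.

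Behrstock \cite{Be} used a Morse surface subgroup to distinguish a right-angled Coxeter group of quadratic divergence from all right-angled Artin groups, whose Morse boundaries are totally disconnected \cite{CCS}. He conjectured that the Morse boundary of a random right-angled Coxeter group contains circles whenever $p$ is above $1/n$ and bounded away from $1$. Susse proved the following.

\begin{thmi}\cite{Su}
Let $\epsilon>0$. If $np\to\infty$ and $p<(\sqrt{1/2}-\epsilon)\sqrt{\log n/n}$, then a.a.s.\ $W_\Gamma$ has a Morse hyperbolic surface subgroup.
\end{thmi}

These subgroups come from induced pentagons. Susse also showed that special subgroups cannot go further: above this threshold, those that are hyperbolic and Morse are virtually free. Behrstock, \c{C}i\c{c}eksiz and Falgas-Ravry \cite{BCF} later proved Susse's conjecture on the square graph, and asked whether $W_\Gamma$ is quasi-isometric to a right-angled Artin group when $p\ge(1+\epsilon)\sqrt{\log n/n}$. For individual graphs, circles arising from non-special subgroups were found in \cite{GKLS}, and Cordes and Levcovitz \cite{CL} characterized connectedness of the Morse boundary.

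Our main theorem replaces surface groups by arbitrary cubulated hyperbolic groups. These include hyperbolic right-angled Coxeter groups, fundamental groups of closed hyperbolic $3$--manifolds, and uniform lattices in real hyperbolic spaces of every dimension.

\Restate{Theorem}{thm:main}{Let $G$ be a cubulated hyperbolic group. There are a finite index subgroup $G_0\le G$ and a constant $C$ such that, if
$$n^{-1/C}\le p\le 1-\frac{\log n+C\log\log n}{2n},$$
then a.a.s.\ $W_\Gamma$ has a Morse subgroup isomorphic to $G_0$.}

The class of groups cannot be enlarged, since every Morse subgroup of a right-angled Coxeter group is cubulated \cite{Ha}. At each end of the range, $C$ must grow with the dimension of $G$ (Proposition~\ref{prop:sharp}). Together these facts give an exact criterion.

\Restate{Corollary}{cor:iff}{For a density $p=p(n)$, the following are equivalent.
\begin{enumerate}
\item Each cubulated hyperbolic group is a.a.s.\ virtually a Morse subgroup of $W_\Gamma$.
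\item $p=n^{-o(1)}$ and $\dfrac{2n(1-p)-\log n}{\log\log n}\to\infty$.
\end{enumerate}
At these densities, each finite-dimensional compact metrizable space a.a.s.\ embeds in the Morse boundary of $W_\Gamma$.}

In particular, this applies to every constant $p\in(0,1)$. We know of no earlier construction, at any density, of hyperbolic Morse subgroups of dimension greater than two in a random right-angled Coxeter group. For surface groups, a short additional argument joins our range to Susse's (Corollary~\ref{cor:surface}).

The proof has two parts. The first is deterministic. It embeds $G_0$ in a right-angled Coxeter group $W_\Theta$ as a Morse subgroup whose long geodesics each use $90\%$ of the generators. Here we use the wall-labelling maps of Haglund and Wise \cite{HW}, a Dehn filling theorem of Groves and Manning \cite{GM}, and random periodic colourings, an idea suggested by Agol's invariant colourings of walls \cite{Ag}. The second part replaces each generator of $W_\Theta$ by the product of a clique of $\Gamma$. A random graph has cliques about twice as large as those which typically have a common neighbour. This leaves room for any $90\%$ of the cliques to have no unwanted common neighbours.

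\section{Preliminaries and notation}

\subsection{Graph Theory Background}

The star $\st(v)$ of a vertex consists of $v$ and its neighbours. For a set $U$ of vertices, put $U^\perp=\bigcap_{u\in U}\st(u)$. The empty set counts as a clique. Throughout, $X$ is the complement of $\Gamma$. We write $\Nb(T)$ for the set of vertices with an $X$--neighbour in $T$, and $\Nb[T]=T\cup\Nb(T)$.

\begin{defn}
A \emph{model} of a graph $\Theta$ in $\Gamma$ is a family $K=(K_\theta)_{\theta\in V(\Theta)}$ of disjoint non-empty subsets of $V(\Gamma)$, called \emph{classes}, such that:
\begin{itemize}
\item if $\theta'\in\st(\theta)$, then no edge of $X$ joins $K_\theta$ to $K_{\theta'}$;
\item if $\theta'\notin\st(\theta)$, then $K_\theta\cup K_{\theta'}$ induces a connected subgraph of $X$.
\end{itemize}
Write $K_U=\bigcup_{\theta\in U}K_\theta$, and use $K$ also for the union of all classes. The model is \emph{$U$--dominating} if every edge of $X$ not contained in $K$ has an endpoint in $\Nb(K_U)$.
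\end{defn}

A vertex $v\notin K$ \emph{fits} $K_\theta$ if it has an $X$--neighbour in $K_{\theta'}$ exactly when $\theta'\notin\st(\theta)$. Adding an $X$--independent set of vertices, each to a class that it fits, produces another model.

\subsection{Probability Notation and Background}

In $\G(n,p)$, each pair of $n$ vertices is an edge independently with probability $p=p(n)$. An event holds \emph{a.a.s.}\ if its probability tends to $1$. By passing to subsequences, we may treat different ranges of $p$ separately. We use the standard Chernoff bounds \cite{JLR}, including the following adapted form. If $0\le\xi_i\le\kappa$ and $\sum_i\E[\xi_i\mid\text{past}]\le\mu$, then
\begin{equation}\label{eq:chernoff}
\Pb\Big[\sum\nolimits_i\xi_i\ge s\Big]\le(e\mu/s)^{s/\kappa}.
\end{equation}

\begin{thm}\label{thm:random}
Let $X\in\G(n,q)$ and $d=nq$.
\begin{enumerate}
\item \cite{Lu} If $d\to\infty$ and $q\to0$, then a.a.s.\ $X$ has chromatic number $(1+o(1))\,d/(2\log d)$.
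\item \cite[Theorem 5.2]{LR} If $d\ge\frac12\log n$, then a.a.s.\ the adjacency matrix $\mathbf M$ satisfies $\|\mathbf M-q\mathbf J\|=O(\sqrt d)$, where $\mathbf J$ is the all-ones matrix.
\end{enumerate}
\end{thm}

\subsection{Geometric Group Theory Background}

A finitely generated undistorted subgroup is \emph{Morse} if quasi-geodesics with endpoints in it stay within a distance of it that depends only on their constants. If it is also hyperbolic, its Gromov boundary embeds in the ambient Morse boundary, and its infinite cyclic subgroups are Morse \cite{Co,Tr}. A group is \emph{virtually a Morse subgroup} of $W$ if one of its finite index subgroups is isomorphic to a Morse subgroup of $W$.

A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. Cubulated hyperbolic groups are virtually special, hence residually finite and virtually torsion-free \cite{Ag,HW}. We call hyperplanes \emph{walls}. A wall \emph{cuts} a set if it separates two of its points. A \emph{chain} is a sequence of disjoint walls in which each separates its predecessor from its successor.

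Let $W=W_\Lambda$ and $S=V(\Lambda)$. We recall some standard facts; see \cite{Da,HW}. For $A\subseteq S$, killing the other generators retracts $W$ onto the special subgroup $W_A$. The Cayley graph of $W$ is the $1$--skeleton of a CAT(0) cube complex. Each wall has a \emph{type} $s\in S$. The endpoints of its dual edges form its \emph{carrier}, a coset of $W_{\st(s)}$. Two walls cross exactly when their types are adjacent and their carriers meet. Two distinct walls of type $s$ are separated by a wall with type outside $\st(s)$. Correspondingly, a word is reduced exactly when a letter outside $\st(s)$ lies between any two occurrences of a letter $s$.

The walls separating $1$ from $g$ correspond to the letters of any reduced word for $g$, and are partially ordered by nesting. This order is generated by the rule that an earlier letter precedes a later one if they are equal or do not commute. Its linear extensions give the reduced words for $g$. An \emph{interval of $g$} is a set $[H,H']=\{L: H\le L\le H'\}$, and its \emph{support} is its set of types. Every interval is consecutive in some reduced word for $g$.

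\begin{defn}
A finitely generated undistorted subgroup $G\le W$ is \emph{narrow} if there is $\ell\ge2$ such that $U^\perp$ is a clique whenever $U$ is the support of an interval of size at least $\ell$ of an element of $G$.
\end{defn}

The next lemma is a variant of known criteria \cite{CS,Ge,CL,CCT}. We prove the form that we need.

\begin{lem}\label{lem:morse}
Narrow subgroups are Morse.
\end{lem}

\begin{proof}
Let $\gamma$ be a geodesic from $1$ to $g\in G$. Suppose $\mathcal A$ is a set of at least $\ell|S|$ walls crossed by $\gamma$. We claim that at most $|S|$ walls cross every member of $\mathcal A$. Indeed, $\mathcal A$ contains $\ell$ walls of one type, which span an interval with some support $U$. A wall crossing all of $\mathcal A$ crosses this whole interval, so its type lies in the clique $U^\perp$. If two such walls had the same type $s$, a wall between them with type outside $\st(s)$ would also cross all of $\mathcal A$, which is impossible.

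Let $\beta$ be a quasi-geodesic from $1$ to $g$. We may assume that it is an edge path whose subpaths with ends at distance $D$ have length at most $\lambda D+\lambda$. Let $v\in\gamma$ be a vertex at maximal distance $D$ from $\beta$. Choose $a,b\in\gamma$ at distance $2D$ on either side of $v$, or at the ends of $\gamma$ if these are closer. A detour through $\beta$ joins $a$ to $b$, has length $O(\lambda D)$, and stays at distance at least $D$ from $v$. Divide it into $O(\lambda)$ pieces of length at most $D/4$.

Let $\sigma\subset\gamma$ be the segment of length $\lfloor D/4\rfloor$ starting at $v$. Its walls separate $a$ from $b$, so $\Omega(D/\lambda)$ of them cut a single piece. At least $D/2$ walls separate that piece from $\sigma$, and they cross all of the former walls. The claim therefore bounds $D$ independently of $g$. As usual, this bounds the Hausdorff distance between $\beta$ and $\gamma$. Applying the same bound to the image of a geodesic of $G$ finishes the proof.
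\end{proof}

We will also use Dehn filling. A finite collection $\mathcal Q$ of quasiconvex subgroups of a hyperbolic group $G$ has a finite \emph{height}, which is zero exactly when all its members are finite. It induces an almost malnormal collection $\mathcal P$ of quasiconvex subgroups, relative to which the members of $\mathcal Q$ are full and relatively quasiconvex \cite[Section 6]{GM}. A \emph{filling} $G\to\bar G$ kills a chosen normal subgroup of each $P\in\mathcal P$.

\begin{thm}\label{thm:filling}
Suppose that $G$ is hyperbolic and virtually special, and that $\mathcal Q$ has positive height. Each statement below holds for all fillings along sufficiently deep finite index subgroups.
\begin{enumerate}
\item \cite[Appendix]{Ag}, \cite[Section 6]{GM} The group $\bar G$ is hyperbolic, and the image of $\mathcal Q$ is a quasiconvex collection of smaller height.
\item \cite{Wi,AGM} The group $\bar G$ is virtually special.
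\item \cite[Theorem 6.4]{GM} Fix $g_i\in G$, $Q_i\in\mathcal Q$ and subsets $A_i\subseteq Q_i$ with
\begin{equation}\label{eq:meta}
1\notin g_1(Q_1\setminus A_1)\cdots g_k(Q_k\setminus A_k).
\end{equation}
Then $1\notin \bar g_1(\bar Q_1\setminus\bar A_1)\cdots\bar g_k(\bar Q_k\setminus\bar A_k)$.
\end{enumerate}
\end{thm}

The sources state (1) and (3) for sufficiently long $\mathcal Q$--fillings. Sufficiently deep fillings are of this kind, because $G$ is residually finite and the members of $\mathcal Q$ are full.

\section{Proofs of the Main Theorems}

\subsection*{Narrow embeddings}

We begin with a separability lemma.

\begin{lem}\label{lem:exact}
Let $G$ be a cubulated hyperbolic group. Given finitely many conditions of the form \eqref{eq:meta} with the $Q_i$ quasiconvex, there is a finite quotient $\bar G$ in which the conclusion of Theorem~\ref{thm:filling}(3) holds for all of them.
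\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:filling} repeatedly, until the height is zero. The products are then finite sets which miss the identity of a residually finite group.
\end{proof}

\begin{prop}\label{prop:narrow}
Every cubulated hyperbolic group $G$ has a finite index subgroup isomorphic to a narrow subgroup of some right-angled Coxeter group.
\end{prop}

\begin{proof}
Let $G$ act properly and cocompactly on a CAT(0) cube complex $Y$. Since $Y$ is hyperbolic, there is $R$ such that no two chains of $R+1$ walls cross each other completely \cite{Ge}. Define the \emph{gap} between two walls to be the largest number of walls in a chain separating them. Call two walls \emph{close} if their gap is at most $R$. Equal or crossing walls are close.

Suppose a chain of $3R+3$ walls separates $H$ from $H'$. A wall close to both $H$ and $H'$ must cross the middle $R+1$ walls of this chain. So must any wall separating two such walls. By the choice of $R$, we conclude:
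\begin{enumerate}
\item[(a)] if $H,H'$ have gap at least $3R+3$, then the walls close to both are pairwise close.
\end{enumerate}

Put $D=6R+8$. We next find a finite index normal subgroup $G_1$ such that, for all distinct $H,H'$ with gap at most $D$:
\begin{enumerate}
\item[(b)] $G_1H\ne G_1H'$, and if $H'$ is not close to $H$, then no wall in $G_1H'$ is;
\item[(c)] a $G_1$--orbit containing a wall close to $H$ and a wall close to $H'$ contains a wall close to both.
\end{enumerate}
There are finitely many $G$--orbits of such pairs, and wall stabilizers $G_H$ are quasiconvex. Fix a pair. Let $L_i$ represent the finitely many $G_H$--orbits of walls close to $H$. For (b), use the condition $1\notin gG_H$ if $H'=gH$. If $H,H'$ are not close, also use $1\notin G_HgG_{H'}$ for each $L_i$ of the form $gH'$.

For (c), let $g_{ij}H'$ represent the $G_{L_i}$--orbits of translates of $H'$ close to $L_i$. Let $A_i$ be the set of $a\in G_H$ with $aL_i$ close to $H'$. Then
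$$1\notin(G_H\setminus A_i)\,G_{L_i}\,g_{ij}\,G_{H'}.$$
Let $G_1$ be the kernel given by Lemma~\ref{lem:exact} for all these conditions. Suppose $aL_i$ is close to $xH'$, with $a\in G_H$ and $x\in G_1$. Then $x\in aG_{L_i}g_{ij}G_{H'}$ for some $j$. Hence $a\in G_1A_i$, which proves (c).

Let $\Lambda$ have the $G_1$--orbits of walls as vertices, with distinct orbits adjacent if they contain close walls. Fix a vertex $y\in Y$. Reading the orbits of the walls along a path from $y$ to $gy$ defines a homomorphism $\iota\colon G_1\to W_\Lambda$.

Suppose a geodesic from $y$ to $gy$ crosses two walls $H,H'$ in the same orbit. By (b), their gap exceeds $D$. In a longest chain $H=L_0,\dots,L_m=H'$, the gap between $L_i$ and $L_j$ is $|i-j|-1$. So there is a subchain from $H$ to $H'$, with at least three terms, whose consecutive gaps lie in $[3R+3,D]$. By (b), consecutive terms give non-commuting generators. By (a) and (c), the generators commuting with two consecutive terms form a clique.

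It follows that geodesics give reduced words, so that $|\iota(g)|=d_Y(y,gy)$. It also follows that an interval of $\iota(g)$ with a repeated type contains such a subchain, so $U^\perp$ is a clique for its support $U$. Now restrict $\iota$ to a torsion-free subgroup of finite index.
\end{proof}

\subsection*{Enlarging supports}

Fix a narrow subgroup $G\le W=W_\Lambda$ with constant $\ell$, and let $S=V(\Lambda)$. Every finite index subgroup of $W$ contains one that is \emph{fully invariant}, that is, preserved by all endomorphisms: intersect all subgroups up to a given index.

\begin{lem}\label{lem:retract}
Let $N\le W$ be fully invariant of finite index, and let $B\subseteq S$. Let $H_1,\dots,H_k$ be walls whose set of types $U$ has $U^\perp$ a clique. Then at most $2^{|S|}$ of the sets $NgW_B$ meet the carriers of all the $H_i$. If $U^\perp\subseteq B$, at most one does.
\end{lem}

\begin{proof}
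Work in $\bar W=W/N$, where the retractions $\rho_A\colon\bar W\to\bar W_A$ are still defined. After translating, assume that $\bar W_B$ is one of the cosets in question. The carriers then have images $b_i\bar W_{A_i}$, where $b_i\in\bar W_B$ and $A_i$ is the star of the type of $H_i$.

Write any such coset as $y\bar W_B$ with $\rho_B(y)=1$. For each $i$ we have $yb=b_ia$ for some $b\in\bar W_B$ and $a\in\bar W_{A_i}$. Applying $\rho_B$ gives $b=b_i\rho_B(a)$, so $y=b_i\,a\rho_B(a)^{-1}\,b_i^{-1}$. Thus $y$ lies in $P=\bigcap_ib_i\bar W_{A_i}b_i^{-1}$.

A subgroup conjugate into both $\bar W_A$ and $\bar W_{A'}$ is conjugate into $\bar W_{A\cap A'}$: conjugate it into $\bar W_A$ and apply $\rho_A$. Hence $P$ is conjugate into $\bar W_{U^\perp}$, which has order at most $2^{|S|}$. If $U^\perp\subseteq B$, then $P\cap\ker\rho_B$ is trivial.
\end{proof}

A path is \emph{admissible} if its label is a consecutive subword of a reduced word for an element of $G$. For $t\in S$, a \emph{$t$--block} is a coset of $W_{S\setminus\{t\}}$. If the carrier of a wall of type $s$ meets a $t$--block, it lies in that block exactly when $s\notin\st(t)$.

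A \emph{packing} assigns colours $0$ and $1$ to some pairwise disjoint blocks. A wall whose carrier lies in a coloured block inherits that colour. Crossing walls cannot have different colours. A path is \emph{bicoloured} if it crosses walls of both colours.

\begin{lem}\label{lem:packing}
For every $\epsilon>0$ there are $L$, a finite index subgroup $N\le W$, and a random $N$--invariant packing under which each admissible path of length $L$ is bicoloured with probability at least $1-\epsilon$.
\end{lem}

\begin{proof}
Write $S=\{t_1,t_2,\dots\}$, put $b=|S|2^{|S|}$, and fix a small $\delta>0$. We inductively construct lengths $L_j$ and random packings $\chi_j$, each invariant under a fixed finite index subgroup, such that:
\begin{itemize}
\item only blocks of types $t_1,\dots,t_j$ are coloured, each with probability at most $\delta$;
\item each admissible path of length $L_j$ in the letters $t_1,\dots,t_j$ is bicoloured with probability at least $1-(2b+2j)\delta$.
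\end{itemize}
The case $j=|S|$ proves the lemma. Start with the empty packing and $L_0=1$.

Let $t=t_j$, and let $\chi_{j-1}$ be invariant under a fully invariant finite index subgroup $N_0$. Call blocks of types $t_1,\dots,t_{j-1}$ \emph{old}. We will erase a few old blocks to make room for $t$--blocks.

A \emph{trial} is an admissible path of length at most $\ell L_{j-1}$ with exactly $\ell$ edges labelled $t$, including its first and last edges. Let $P^-,P^+$ be its first and last walls, and let $R$ be the $t$--block containing its initial vertex. An old block $B$ is \emph{exceptional} for the trial if $N_0B$ meets the carriers of all walls in $[P^-,P^+]$. By Lemma~\ref{lem:retract}, the exceptional blocks form at most $b$ orbits under $N_0$.

\stage{Claim.} There is a finite index $N_1\le N_0$, normal in $W$, such that for every trial and every non-exceptional old block $B$, the set $N_1B$ does not meet both $R$ and the carrier of $P^+$.

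\smallskip
Up to translation there are finitely many pairs consisting of a trial and an orbit $N_0B$, so it suffices to treat one. Choose $Q\in[P^-,P^+]$ whose carrier misses $N_0B$. If $Q=P^+$ there is nothing to prove. Otherwise $Q$ separates $R$ from the carrier of $P^+$.

A wall cuts $gW_A$ exactly when its reflection lies in $gW_Ag^{-1}$. This subgroup is separable, being a retract of a residually finite group. So there is a finite index normal $N'\le N_0$ such that no wall of $N'Q$ cuts $R$ or the carrier of $P^+$, and the trial crosses $N'Q$ only once. Let $\kappa(g)$ be the parity of the number of walls of $N'Q$ separating $1$ from $g$. Then $\kappa(xg)=\kappa(x)+\kappa(g)$ for $x\in N'$. The function $\kappa$ is constant on each block in the orbit $N_0B$. It takes different constant values on $R$ and on the carrier of $P^+$. Any $N_1\le\ker(\kappa|_{N'})$ now works, which proves the Claim.

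\smallskip
Let $M$ be the number of $N_1$--orbits of old blocks. Choose $m$ with $2(1-\delta^{M+1}/2)^{m/2}\le\delta$, and put $L_j=(m\ell+1)L_{j-1}$. Choose a finite index normal $N_2\le N_1$ such that the walls of any geodesic of length $L_j$ lie in distinct $N_2$--orbits.

We sort blocks into finitely many \emph{families}. The family of a $t$--block records, for each $N_2$--orbit of walls of type $t$, the parity of the number of its walls separating $1$ from the block. The family of an old block $B$ records its $N_1$--orbit, together with these parities for only those orbits of walls of type $t$ whose carriers miss $N_1B$. A finite index subgroup preserves every family. No wall of type $t$ cuts a $t$--block, so the old blocks meeting a given $t$--block lie in at most $M$ families.

Make the following choices independently. Erase the colour of each family of old blocks with probability $\delta$. Offer each family of $t$--blocks the colour $0$ or $1$, each with probability $\delta/2$. A $t$--block accepts its offer if it meets no old block that is still coloured. This defines $\chi_j$.

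Consider an admissible path of length $L_j$ in $t_1,\dots,t_j$. Suppose first that it has a subpath of length $L_{j-1}$ avoiding $t$. Two blocks witnessing that this subpath is bicoloured by $\chi_{j-1}$ both survive with probability at least $1-2\delta$, as required.

Otherwise the path contains $m$ edge-disjoint trials, preceded by an edge labelled $t$. Write $R_i$ and $P_i^+$ for their blocks and last walls. The path enters and leaves each $R_i$ by edges labelled $t$. Being reduced, it crosses a wall whose carrier lies in $R_i$. So it suffices that both colours occur among the $R_i$.

Call a trial \emph{clear} if $\chi_{j-1}$ colours none of its exceptional blocks. By Markov's inequality, at least $m/2$ trials are clear with probability at least $1-2b\delta$. Condition on such a $\chi_{j-1}$. Let trial $i$ be clear, and let $B$ be a coloured old block meeting $R_i$. By the Claim, the family of $B$ records the parity for the orbit $N_2P_i^+$. This parity differs on $R_i$ and on every later $R_{i'}$, so no block in the family of $B$ meets a later $R_{i'}$. The $R_i$ also lie in distinct families. Hence the blocks of clear trials are coloured independently, and each receives either colour with probability at least $\delta^{M+1}/2$. Both colours occur with probability at least $1-\delta$, completing the induction.
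\end{proof}

\begin{prop}\label{prop:support}
A finite index subgroup of $G$ embeds as a narrow subgroup of some $W_\Theta$ so that the support of every sufficiently large interval contains at least $0.9|V(\Theta)|$ generators.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:packing} with $\epsilon=1/20$. We may take $N$ fully invariant and $L\ge\ell$. Let $\Delta$ be the graph of $N$--orbits of walls, two orbits being adjacent if they contain crossing walls. Reading orbits along paths defines a homomorphism $\iota\colon N\to W_\Delta$. Adjacent orbits have adjacent types, so $\iota$ preserves reduced words and the partial order on their letters.

There are finitely many $N$--orbits of paths of length $L$. By the law of large numbers, for large $k$ there are $N$--invariant packings $\chi_1,\dots,\chi_k$ such that each admissible path of length $L$ is bicoloured by at least $0.9(k+|V(\Delta)|)$ of them. Form $\Theta$ by adding to $\Delta$ a clique $z_1,\dots,z_k$, and joining $z_i$ to the orbits left uncoloured by $\chi_i$.

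For $h\in V(\Delta)$, let $u_h$ be the product of those $z_i$ for which $\chi_i$ gives $h$ colour $1$. Define
$$\phi(h)=u_hhu_h,\qquad \phi(z_i)=z_i.$$
Suppose $h,h'$ are adjacent and $z_i$ occurs in $u_{h'}$ but not in $u_h$. Then $\chi_i$ leaves $h$ uncoloured, so $z_i$ commutes with $h$. Thus $\phi$ conjugates $h$ and $h'$ by a common element. It follows that $\phi$ is an involutive automorphism of $W_\Theta$. Hence $\psi=\phi\iota$ embeds $G\cap N$ as an undistorted subgroup.

If $\iota(g)=h_1\cdots h_m$ is reduced, then $\psi(g)=\prod_au_{h_a}h_au_{h_a}$. Retracting to $W_\Delta$ shows that only letters $z_i$ cancel when this word is reduced, so all order relations among the $h_a$ persist. If $\chi_i$ colours $h_a$, no pair of letters $z_i$ cancels across $h_a$. The parity of the number of letters $z_i$ before $h_a$ therefore remains equal to its colour. Consequently, between two letters coloured differently by $\chi_i$ there is a letter $z_i$, in the partial order of $\psi(g)$.

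Let $I$ be a large interval of $\psi(g)$. A letter of $\Delta$ lies between any two letters $z_i$ with the same index, so $I$ contains many letters of $\Delta$, and hence many of one type. It therefore contains the letters of an interval $I'$ of $g$ of size at least $L$. Realize $I'$ as the set of walls of an admissible path $\gamma$. The support of $I$ contains $z_i$ whenever $\chi_i$ bicolours $\gamma$. This gives the required size.

It remains to show that the generators of $W_\Theta$ commuting with the orbits of all walls of $\gamma$ form a clique. Let $U\subseteq S$ be the support of $I'$, so that $U^\perp$ is a clique in $\Lambda$. For each $s\in U^\perp$, the path $\gamma$ lies in the carrier of a wall $H_s$ of type $s$, and these walls pairwise cross. If $h\in V(\Delta)$ is one of the generators in question, then its type $s$ lies in $U^\perp$. Lemma~\ref{lem:retract} with $B=\st(s)$ gives $h=NH_s$.

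If $z_i$ is one of them, then $\chi_i$ colours no wall of $\gamma$. We must check that it colours no $H_s$. Suppose the carrier of $H_s$ lies in a coloured $t$--block. Then $t\notin\st(s)$, so $t\notin U^\perp$, and some wall of $\gamma$ has type outside $\st(t)$. Since $\gamma$ lies in the block, that wall is coloured, a contradiction.
\end{proof}

\subsection*{Dominating models}

Models allow us to transfer narrow subgroups from $W_\Theta$ to $W_\Gamma$.

\begin{lem}\label{lem:model}
Let $G\le W_\Theta$ be narrow. Suppose $K$ is a model of $\Theta$ in $\Gamma$ which is $U$--dominating for the support $U$ of every sufficiently large interval of an element of $G$. Then $G$ is isomorphic to a Morse subgroup of $W_\Gamma$.
\end{lem}

\begin{proof}
The assignment $\theta\mapsto\prod_{v\in K_\theta}v$ defines a homomorphism $\beta\colon W_\Theta\to W_\Gamma$. If $\theta'\notin\st(\theta)$, each vertex of $K_\theta$ has an $X$--neighbour in $K_{\theta'}$. So $\beta$ preserves reduced words, and is injective and undistorted. The letters of $\beta(g)$ are pairs $(H,v)$, where $H$ is a letter of $g$ and $v$ lies in the class of its type.

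A large interval $I$ of $\beta(g)$ contains letters $(H_0,v)<\dots<(H_m,v)$ with $m$ large, where the $H_i$ have a common type $\theta$. Let $T_i=\{w\in K_\theta:(H_i,w)\ge(H_0,v)\}$. A wall of some type $\theta'\notin\st(\theta)$ lies between $H_i$ and $H_{i+1}$. Since $K_\theta\cup K_{\theta'}$ is connected in $X$, we have $T_i\subsetneq T_{i+1}$ unless $T_i=K_\theta$. Thus $T_a=K_\theta$ for $a=|K_\theta|$. Following the generating relations of the order, we get $(H,w)\ge(H_0,v)$ for all $H\ge H_a$ and all $w$. By symmetry, $I$ contains all letters over $[H_a,H_{m-a}]$.

So the support of $I$ contains $K_U$, where $U$ is the support of a large interval of $g$. The set $(K_U)^\perp$ is the complement of $\Nb(K_U)$. It meets $K$ in $K_{U^\perp}$, which spans no edge of $X$. By domination it spans no other edge of $X$ either. Hence it is a clique of $\Gamma$, and Lemma~\ref{lem:morse} applies.
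\end{proof}

\begin{prop}\label{prop:model}
Let $\Theta$ have $r\ge2$ vertices, and let $C=100r$. If
$$n^{-1/C}\le p\le1-\frac{\log n+C\log\log n}{2n},$$
then a.a.s.\ $\Gamma\in\G(n,p)$ contains a model of $\Theta$ which is $U$--dominating whenever $|U|\ge0.9r$.
\end{prop}

\begin{proof}
Put $q=1-p$. In this proof, edges, neighbours, distances and independent sets refer to $X\in\G(n,q)$. Say that $K$ \emph{serves} a vertex $x$ if $x\in K$, or if $x\in\Nb(K_U)$ for all $U$ with $|U|\ge0.9r$. A model serving every vertex has the required property.

\stage{Case 1.} $q\ge n^{-1/C}$.

A vertex has any prescribed adjacencies to at most $r$ others with probability at least $n^{-0.01}$. Divide $V$ into $2r$ nearly equal parts. In the first $r$ parts, greedily choose a model with singleton classes $\{v_\theta\}$. In the other parts, choose sets $A_\theta$ of $a=\lceil n^{0.98}\rceil$ vertices fitting $\{v_\theta\}$. This succeeds a.a.s., and examines only pairs containing some $v_\theta$.

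Let $k$ be the least multiple of $r$ with $p^{-k}\ge n^{1.5}$. Then $p^{-k}\le n^{1.51}$ and $k\le n^{0.01}$. Let $\xi$ count the independent sets with $k/r$ vertices in each $A_\theta$. Two uniformly chosen sets of this shape share at least $j$ vertices with probability at most $(k^2/a)^j$. Therefore
$$\frac{\E[\xi^2]}{\E[\xi]^2}\le1+\sum_{j\ge1}\Big(\frac{k^2p^{-k/2}}{a}\Big)^j=1+o(1).$$
Each set counted by $\xi$ extends the singleton model. Given that the set is independent, the extension fails to serve some vertex with probability at most $n2^rp^{0.9k}=o(1)$. By the inequalities of Chebyshev and Markov, a.a.s.\ some extension serves every vertex.

\stage{Case 2.} $q\le n^{-1/C}$.

A typical large model may now leave many vertices unserved, so we argue differently. Put $d=nq\ge\frac12\log n$. Write $X$ as the union of independent \emph{red} and \emph{blue} graphs, of densities $q/10$ and $q'\ge0.9q$. By \eqref{eq:chernoff}, a.a.s.\ all degrees are at most $10d$, and any two vertices have at most $\kappa=10d/\log n$ common neighbours. All constants below depend only on $r$.

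\stage{Step 1: a small robust model.} Fix $V_0\subset V$ of size $\lfloor n/\sqrt d\rfloor$, and let $V_1=V\setminus V_0$. Let $m=\lfloor\eta/q\rfloor$ for a small constant $\eta>0$, and let $b=2(r+2)$. Examining only pairs in $V_0$, we a.a.s.\ find a model $K^0\subset V_0$ with class sizes in $[m/2,m]$ and the following property.
\begin{enumerate}
\item[(R)] If $D\subset K^0$, $|D|<m/2$, and each vertex of $K^0\setminus D$ has at most $b$ neighbours in $D$, then $K^0\setminus D$ is a model.
\end{enumerate}

Put $a=b+2$, $\delta=1/(10(a+r))$ and $j=\lceil2/\delta^2\rceil$. Divide $V_0$ into $r$ nearly equal parts, and treat them in order. From the part indexed by $\theta$, take a set $B_\theta$ consisting of the first $m$ vertices that have exactly $j$ neighbours in each earlier $B_{\theta'}$ with $\theta'\notin\st(\theta)$, and none in the other earlier sets. Each vertex qualifies with probability bounded below, so this succeeds a.a.s. The $j$--sets of neighbours are independent and uniform. Since $4^m(1-\delta)^{j\delta m}\to0$, a.a.s.:
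\begin{enumerate}
\item[(E)] if $\theta'\notin\st(\theta)$, any subsets of $B_\theta$ and $B_{\theta'}$ of size at least $\delta m$ are joined by an edge.
\end{enumerate}
Each $B_\theta$ a.a.s.\ spans at most $m/4$ edges. Delete an endpoint of each.

Next, as long as there are $\theta'\notin\st(\theta)$ and $T\subset B_\theta$ such that $|T|\le\delta m$ and $T$ has fewer than $a|T|$ neighbours in the current $B_{\theta'}$, delete $T$. For each ordered pair $(\theta,\theta')$, fewer than $\delta m$ vertices are deleted. To see this, consider the first time it fails. The vertices deleted for that pair number between $\delta m$ and $2\delta m$, and have at most $2a\delta m$ neighbours in the current $B_{\theta'}$. As $|B_{\theta'}|\ge(3/4-r\delta)m$, this contradicts (E).

Let $K^0$ be what remains, and let $D$ be as in (R). In each relevant bipartite graph of $K^0\setminus D$, a subset $T$ of one side with $|T|\le\delta m$ has at least $2|T|$ neighbours. So every component has at least $\delta m$ vertices on each side. By (E), there is only one component.

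\stage{Step 2: pools.} Divide $V_1$ into $r$ nearly equal parts. Let the \emph{pool} $A_\theta$ consist of the vertices in part $\theta$ that fit $K^0_\theta$. Each vertex does so independently, with probability bounded below. So for some constant $c>0$, all pools have at least $40cn$ vertices, with probability $1-e^{-\Omega(n)}$. We claim that a.a.s.:
\begin{enumerate}
\item[(I)] for every $J\subset V$ with $|J|\le nd^{-0.05}$, some independent set has at least $m_1=\lceil1.5\log d/(rq)\rceil$ vertices in each $A_\theta\setminus J$.
\end{enumerate}

Let $A$ consist of $\lceil cn\rceil$ vertices from each pool. The pairs in $A$ are unexamined. Put $k=\lfloor1.8\log d/q\rfloor$. By Theorem~\ref{thm:random}(1), $A$ has a proper colouring with $(0.9+o(1))|A|/k$ colours. Cutting up the colour classes gives $\lceil|A|/(11k)\rceil$ disjoint independent $k$--sets. Choose such a collection uniformly at random. By symmetry, each member is a uniform $k$--subset of $A$. Hence a.a.s.\ at least half of the members have at least $0.95k/r$ vertices in every pool. These members cover $\Omega(n)$ vertices, so one of them has only $o(k)$ vertices in $J$. This proves (I).

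\stage{Step 3: exceptional vertices.} We find a set $Z$ with $|Z|\le n/d^3$, and a model $K^1$ agreeing with $K^0$ outside $Z$, with the properties below. Here $A'_\theta=A_\theta\setminus\Nb[Z]$ and $O=V\setminus(K^0\cup Z)$.
\begin{enumerate}
\item[(i)] Every vertex of $O$ has at least $cd$ red neighbours in each $A'_\theta$.
\item[(ii)] The vertices of $Z$ not served by $K^1$ are pairwise non-adjacent and have no neighbours in $K^1$.
\end{enumerate}
Note that the vertices of $A'_\theta$ then fit $K^1_\theta$.

Call $x\notin K^0$ \emph{poor} if it has fewer than $2cd$ red neighbours in some pool. Given the pools, this has probability at most $re^{-cd/3}$. If $d>\log^2n$, there are a.a.s.\ no poor vertices, and we take $Z=\emptyset$ and $K^1=K^0$.

Suppose $d\le\log^2n$. Call a vertex \emph{low} if its degree is below $d/100$. This has probability at most $n^{-0.47}$. The following hold a.a.s.
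\begin{enumerate}
\item[(a)] No set of at most $6$ vertices spans more edges than it has vertices. In particular, two vertices have at most two common neighbours.
\item[(b)] There are $n^{1-\Omega(1)}$ low or poor vertices. Each ball of radius $10$ contains at most two low vertices and $O(1)$ poor ones.
\item[(c)] Each vertex $x$ has $o(d)$ neighbours in $V_0$, and at most $d/300$ neighbours in $V_1\cap\Nb(K^0\setminus\{x\})$.
\item[(d)] Every edge has an endpoint of degree at least $r+2$.
\end{enumerate}
For (a), the expected number of violations is $d^{O(1)}/n$. For (b), any $j$ vertices in a ball lie in a tree of bounded size. There are $nd^{O(1)}$ such trees in expectation, and the edges leaving the tree at different vertices are independent. This gives the bounds $nd^{O(1)}n^{-0.47j}$ for low vertices and $nd^{O(1)}e^{-jcd/3}$ for poor ones. The counts in (c) are binomial with means at most $\sqrt d$ and $r\eta d$, so \eqref{eq:chernoff} suffices when $\eta$ is small. For (d), the expected number of violations is $O(nd^{2r+1}e^{-2d})=o(1)$, by the upper bound on $p$.

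For each edge with two low endpoints, choose an endpoint of degree at least $r+2$. By (a), it has $r$ further neighbours that are adjacent neither to each other nor to the other endpoint. Assign one of them to each class, and let $Y$ be the set of all vertices so assigned. By (b), $Y$ is independent, contains no low vertex, and has no low neighbours except the chosen endpoints.

Let $L$ be the set of low vertices, and put $D=K^0\cap\Nb[Y\cup L]$. At most $r+2$ vertices of $Y\cup L$ lie within distance $2$ of any vertex. So (a), (b) and (R) show that $K^0\setminus D$ is a model. Let $Z_0$ consist of $L\cup Y\cup D$ and the poor vertices. By (b) and (c), each ball of radius $4$ contains $o(d)$ vertices of $Z_0$.

From each $x\in Z_0\setminus L$ we grow a tree of depth at most two, assigning the new vertices to classes. A root outside $Y$ gets one child for every class. A root in $Y$, or a vertex at depth one, which is assigned to $\theta$ gets one child for every $\theta'\notin\st(\theta)$. Vertices at depth one are taken from $V_1\setminus\Nb(K^0\setminus\{x\})$. Vertices at depth two are taken from the pool of their class. Each new vertex must also avoid $\Nb[w]$ for every $w$, other than its parent, which lies in $Z_0$ or was chosen earlier.

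By (a), the last rule excludes only $o(d)$ neighbours of the parent. Roots are not low, so (c) leaves $\Omega(d)$ choices at depth one. Vertices at depth one are not poor, so there are $\Omega(d)$ choices at depth two. The construction therefore succeeds.

Let $Z$ consist of $Z_0$ and the new vertices. Form $K^1$ by adding $Y$ and the new vertices to $K^0\setminus D$. The only edges created join a parent to a child, or a pool vertex to $K^0\setminus D$. Every added vertex is connected to $K^0\setminus D$ in each required bipartite graph, so $K^1$ is a model. It serves all of $Z\setminus L$ and the chosen endpoints, which gives (ii). Each vertex of $O$ has only $o(d)$ neighbours in $\Nb[Z]$, which gives (i).

\stage{Step 4: serving a small set.} Call $F\subseteq O$ \emph{thin} if $|F|\le nd^{-1.1}$ and no vertex has more than $cd/2+1$ red neighbours in $F$. Call a vertex \emph{saturated} if it has at least $cd/2$ red neighbours in $F$. Let $F^*$ consist of $F$ and the red neighbours in $O$ of saturated vertices.

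Let $\Sol(F)$ be the set of models $K$ such that:
\begin{itemize}
\item each $K_\theta$ is obtained from $K^1_\theta$ by adding at least $m_1$ vertices, all from $A'_\theta$;
\item $K\cap F=\emptyset$, and each vertex of $F^*\setminus K$ has a red neighbour in every class.
\end{itemize}
We show that a.a.s.\ $\Sol(F)\ne\emptyset$ for every thin $F$.

For any set $P$ with $|P|=O(nd^{-1.1})$, Theorem~\ref{thm:random}(2) and the degree bound give
$$\|\mathbf M1_P\|^2=O(d|P|),\qquad 1_P^{\mathsf T}\mathbf M^31_P\le q(10d|P|)^2+O(d^{1.5}|P|)=O(d^{1.9}|P|).$$
By the first estimate, there are $O(|F|/d)$ saturated vertices, so $|F^*|=O(|F|)$. By the second, we can order $F^*$ so that each $x$ has $O(d^{1.9})$ walks of length $3$ to itself and earlier vertices. Indeed, put last a vertex with the fewest walks into the remaining set, and repeat.

Build an independent set $T$ by processing $F^*$ in this order. If $x$ is already in $T$, skip it. Otherwise, for each $\theta$ in turn, add a uniformly random red neighbour of $x$ in $A'_\theta\setminus(F\cup\Nb(T))$. Abort if there are fewer than $cd/4$ candidates.

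An abort at $x$ requires $x\notin T$ and $|\Nb(x)\cap\Nb(T)|\ge cd/5$. Each chosen vertex other than $x$ contributes at most $\kappa$ to this intersection. A choice made for $x'$ has conditional mean contribution at most $4(\mathbf M^3)_{xx'}/(cd)$, and these means total $O(d^{0.9})$. By \eqref{eq:chernoff}, an abort at $x$ has probability at most $O(d^{-0.1})^{(c/50)\log n}=o(1/n)$. So some run never aborts.

For that run, $|\Nb[T]|=O(nd^{-0.1})$. Apply (I) with $J=F\cup\Nb[T]\cup\Nb[Z]$. Adding $T$ and the resulting vertices of the sets $A_\theta\setminus J$ to $K^1$ gives a member of $\Sol(F)$.

\stage{Step 5: serving all of $O$.} Condition on the edges inside $V_0$, and hence on $K^0$. Fix a possible value of $(Z,K^1)$, and use it to define $O$, $A'_\theta$ and $\Sol(F)$. Condition further on all red edges and all edges meeting $K^0\cup Z$. Let $\mathcal B$ be the event that $\Sol(F)\ne\emptyset$ for all thin $F$, yet no member of $\Sol(\emptyset)$ serves all of $O$. With $f=\lfloor nd^{-1.1}\rfloor+1$, we claim that
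\begin{equation}\label{eq:bad}
\Pb[\mathcal B]\le d^{-0.1f}.
\end{equation}

List $O$ as $x_1,x_2,\dots$. Let $\Sol(F,j)$ consist of the members of $\Sol(F)$ that serve $x_1,\dots,x_j$. Suppose $\mathcal B$ occurs, and put $F_0=\emptyset$. For $i=1,\dots,f$, let $j_i$ be least with $\Sol(F_{i-1},j_i)=\emptyset$, and put $F_i=F_{i-1}\cup\{x_{j_i}\}$.

We check inductively that this makes sense. Since $F_{i-1}$ is thin, $j_i\ge1$. Members of $\Sol(F_{i-1})$ serve $F_{i-1}^*$, so $x_{j_i}\notin F_{i-1}^*$. Hence $F_i$ is thin if $i<f$. Finally, $\Sol(F_i,j_i-1)\subseteq\Sol(F_{i-1},j_i)=\emptyset$, so $j_{i+1}<j_i$. We obtain $j_1>\dots>j_f$ for which all the events
$$E_i=\{\Sol(F_{i-1},j_i-1)\ne\emptyset=\Sol(F_{i-1},j_i)\}$$
occur.

Now fix such a decreasing sequence. The event $E_i$ depends only on the blue edges not meeting $F_{i-1}$, because the models involved and the vertices $x_1,\dots,x_{j_i}$ all avoid $F_{i-1}$. Reveal the blue edges not meeting $F_i$. These determine $E_{i+1},\dots,E_f$. They also determine the members of $\Sol(F_{i-1},j_i-1)$ that avoid $x_{j_i}$. For $E_i$ to occur, such a member must exist, and the first one in some fixed ordering must fail to serve $x_{j_i}$. The blue edges from $x_{j_i}$ to its vertices in the sets $A'_\theta$ are unrevealed. So this has conditional probability at most
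$$\pi=2^r(1-q')^{0.9rm_1}\le2^rd^{-1.215}.$$
Hence $\Pb[E_1\cap\dots\cap E_f]\le\pi^f$. Summing over sequences gives $\Pb[\mathcal B]\le(en\pi/f)^f$, which proves \eqref{eq:bad}.

If $d>\log^2n$, there is only one value of $(Z,K^1)$ to consider. Otherwise there are $\exp(O(n\log d/d^3))$ values. In both cases \eqref{eq:bad} shows that a.a.s.\ $\mathcal B$ occurs for none of them. So, for the pair found in Step~3, Step~4 gives a model $K\in\Sol(\emptyset)$ serving $O$.

Let $xy$ be an edge with $x\notin K$. If $x$ is served, it lies in every required $\Nb(K_U)$. Otherwise $x\in Z$. By (ii) and the definition of $A'_\theta$, the vertex $y$ is then served and lies outside $K$, so it lies in every required $\Nb(K_U)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a cubulated hyperbolic group. There are a finite index subgroup $G_0\le G$ and a constant $C$ such that, if
$$n^{-1/C}\le p\le 1-\frac{\log n+C\log\log n}{2n},$$
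then a.a.s.\ $W_\Gamma$ has a Morse subgroup isomorphic to $G_0$.
\end{thm}

\begin{proof}
Propositions~\ref{prop:narrow} and~\ref{prop:support} give a narrow copy of a finite index subgroup $G_0$ in some $W_\Theta$, in which large intervals use at least $90\%$ of the generators. Apply Proposition~\ref{prop:model} and Lemma~\ref{lem:model}.
\end{proof}

\subsection*{Sharpness}

Outside the range of Theorem~\ref{thm:main}, dimension provides an obstruction.

\begin{prop}\label{prop:sharp}
Let $k\ge1$ be an integer. Suppose that $p\le n^{-3/k}$, or that $2n(1-p)\le\log n+k\log\log n$. Then a.a.s.\ every hyperbolic Morse subgroup of $W_\Gamma$ has virtual cohomological dimension at most $k$.
\end{prop}

\begin{proof}
In the first case, the expected number of $(k+1)$--cliques is at most $(np^{k/2})^{k+1}=o(1)$. So the cube complex of $W_\Gamma$ a.a.s.\ has dimension at most $k$.

In the second case, put $d=n(1-p)$. In a product of two infinite special subgroups, every infinite order element has a power lying in an undistorted $\mathbb Z^2$. No conjugate of such an element belongs to a hyperbolic Morse subgroup.

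If $2d\le\log n$, it is classical that $X$ a.a.s.\ has either no edges or an isolated edge. Then $W_\Gamma$ is virtually cyclic or is a product of two infinite special subgroups, and we are done.

Suppose $2d\ge\log n$. Count the edges of $X$ that meet exactly $k$ other edges. The mean is $\mu=\Theta(nd^{k+1}e^{-2d})\to\infty$. Pairs of such edges that meet, or are joined by an edge, have expected number $nd^{O(1)}e^{-3d}=o(1)$. The remaining ordered pairs contribute at most $(1+o(1))\mu^2$. By Chebyshev's inequality, such an edge $xy$ a.a.s.\ exists.

Let $v_1,\dots,v_j$, with $j\le k$, be the other $X$--neighbours of $x$ and $y$. The special subgroup on $V\setminus\{v_1,\dots,v_j\}$ is $\langle x,y\rangle\times W'$, and $W'$ is a.a.s.\ infinite. Let $W_\Gamma$ act on the product of the $j$ trees dual to the walls of types $v_1,\dots,v_j$. As in Lemma~\ref{lem:retract}, vertex stabilizers are conjugate into $\langle x,y\rangle\times W'$. So a torsion-free hyperbolic Morse subgroup acts freely on this contractible complex of dimension at most $k$.
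\end{proof}

\begin{cor}\label{cor:iff}
For a density $p=p(n)$, the following are equivalent.
\begin{enumerate}
\item Each cubulated hyperbolic group is a.a.s.\ virtually a Morse subgroup of $W_\Gamma$.
\item $p=n^{-o(1)}$ and $\dfrac{2n(1-p)-\log n}{\log\log n}\to\infty$.
\end{enumerate}
At these densities, each finite-dimensional compact metrizable space a.a.s.\ embeds in the Morse boundary of $W_\Gamma$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} shows that (2) implies (1). In every dimension at least two there is a closed hyperbolic manifold with cubulated fundamental group \cite{BHW}. If (2) fails, then Proposition~\ref{prop:sharp} applies along a subsequence for some $k$, and it excludes these groups in dimension $k+1$. If (1) holds, these groups give spheres of any prescribed dimension in the Morse boundary. By the Menger--N\"obeling theorem, a compact metrizable space of dimension $k$ embeds in $S^{2k+1}$.
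\end{proof}

\subsection*{Surface subgroups}

For surface groups, explicit models cover the densities between Susse's range and ours.

\begin{cor}\label{cor:surface}
There is a constant $C$ such that, if $np\to\infty$ and $2n(1-p)\ge\log n+C\log\log n$, then a.a.s.\ $W_\Gamma$ has a Morse hyperbolic surface subgroup. In particular, its Morse boundary contains a circle, and it is not quasi-isometric to a right-angled Artin group.
\end{cor}

\begin{proof}
By \cite{Su} and Theorem~\ref{thm:main}, we may assume that $\frac12\sqrt{\log n/n}\le p\le n^{-1/C}$. We may also assume that $\log n/\log(1/p)\to\tau\in[2,C]$. Put $j=\lfloor\tau\rfloor+1$, so that $np^j\to0$. Let $a=\lfloor j/2\rfloor$ and $b=\lceil j/2\rceil$. Form a graph $P$ from five cliques of sizes $a,a,b,b,b$, joining cyclically consecutive cliques completely.

If $j\ge4$, then $P$ has maximum degree $3b-1\le2(j-1)$. Equality occurs only for $j=5$, when $P$ is connected and not regular. So every subgraph has edge-to-vertex ratio below $j-1\le\tau$. If $j=3$, then $P$ has $8$ vertices, $16$ edges and minimum degree $3$. Every subgraph then has ratio at most $2$, and $np^2\to\infty$. In both cases the number of copies of $P$ in $\Gamma$ is concentrated about its mean, which tends to infinity \cite[Chapter 3]{JLR}.

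A given copy is induced, with no outside vertex adjacent to $j$ of its vertices, with probability $1-O(p+np^j)$. So a.a.s.\ such a copy exists. It is a model of the pentagon which is $U$--dominating whenever $U$ contains two non-adjacent vertices. The pentagon group is narrow in itself and is virtually a hyperbolic surface group, so Lemma~\ref{lem:model} applies. The last assertion follows from \cite{CCS}.
\end{proof}

This range includes that of Behrstock's conjecture \cite[Conjecture 4.1]{Be}, and within it the question of \cite{BCF} has a negative answer.

We have not determined the best constant $C$ for an individual group. Proposition~\ref{prop:sharp} gives a lower bound linear in the dimension, while our upper bound depends on the finite quotients used to build $\Theta$.

\begin{ques}
Can the constant $C$ in Theorem~\ref{thm:main} be bounded in terms of the virtual cohomological dimension of $G$ alone?
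\end{ques}

\end{document}
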